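\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}{Problem}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\St}{\mathcal{S}}
\newcommand{\NV}{\mathcal{N}}
\newcommand{\HHH}{\overline{\mathcal{H}}}
\newcommand{\GG}{\overline{G}}
\newcommand{\mm}{\mathbf{m}}
\newcommand{\ii}{\mathbf{i}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[Stability Preservers and Polar Derivatives]{The Borcea-Br\"and\'en
Classification.\\ Stability Preservers and Polar Derivatives}
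\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In 2008 Borcea and Br\"and\'en showed that, apart from operators of very small
rank, a linear operator on multivariate polynomials preserves stability exactly
when its symbol is stable. We give a short self-contained proof of their
classification: for complex and real coefficients, in bounded and unbounded
degree, and for products of open circular domains. The central step is an
induction on the degree which rests on a one-line identity for the polar
derivative. Neither polarization nor apolarity is needed.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Linear operators that keep the zeros of polynomials out of a given region have
been studied since Laguerre and P\'olya-Schur \cite{PS}. Their multivariate
versions underlie the Lee-Yang theorem and its extensions \cite{LY,LS,BB-II},
as well as many results in combinatorics and probability \cite{W}.

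A polynomial in $z=(z_1,\ldots,z_n)$ without zeros in a set
$\Omega\subset\CC^n$ is called $\Omega$-\emph{stable}. An operator
\emph{preserves $\Omega$-stability} if the image of each $\Omega$-stable
polynomial is $\Omega$-stable or zero. For $\KK=\RR$ or $\CC$ and
$\kappa\in\NN^n$ we write $\KK_\kappa[z]$ for the space of $f\in\KK[z]$ with
$\deg_{z_j}f\le\kappa_j$ for all $j$. There are two basic questions.

\begin{problem}\label{prob1}
Which linear operators $\KK_\kappa[z]\to\KK[z]$ preserve $\Omega$-stability?
\end{problem}

\begin{problem}\label{prob2}
Which linear operators $\KK[z]\to\KK[z]$ preserve $\Omega$-stability?
\end{problem}

For products of open circular domains both were answered by Borcea and
Br\"and\'en \cite{BB-I}, following their univariate work \cite{BB-0}. Their
proof has three substantial parts. Sufficiency in Problem~\ref{prob1} is
reduced to the Lieb-Sokal lemma \cite{LS} by polarizing the operator and
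applying the Grace-Walsh-Szeg\H{o} theorem. Necessity uses multivariate
theorems of Hermite-Biehler and Hermite-Kakeya-Obreschkoff type, Wronskians and
homotopy arguments. Problem~\ref{prob2} requires Jensen multipliers,
multivariate Sz\'asz inequalities and normal families.

Wagner's exposition \cite{W} takes the same route and omits the Sz\'asz
estimates. These were sharpened by Knese \cite{K} by means of determinantal
representations. The simplest earlier approach to Problem~\ref{prob1} that we
know of, and the one closest to ours, is due to Leake \cite{L}. He writes the
apolarity form as an iterate of a degree-lowering $SL_2(\CC)$-invariant map and
proves a multivariate Grace theorem from Laguerre's theorem on polar
derivatives. He then expresses an operator through the apolarity form,
characterizes the preservers that annihilate no stable polynomial, and deduces
the bounded degree theorems of \cite{BB-I} from this. Problem~\ref{prob2} is
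not considered in \cite{L}. For real-rootedness in one variable, a criterion of
a different kind was recently found by Br\"and\'en \cite{B}.

In this paper each of the three parts is replaced by a short direct argument.
For sufficiency we keep Leake's idea of lowering the degree by Laguerre's
theorem, but we apply it to the operator itself. The induction step is then
the observation that $f$ is the coefficient of $s$ in
\[
(x+s)\Big(f+\frac{s-x}{d}\,f'\Big),
\]
and the conclusion ``stable or zero'' comes out at once. No Grace theorem,
invariant form or homogenization intervenes. For necessity, the small ranks are
found by evaluating at one point, and the real case follows by comparing the
moduli of the symbol at $(z,w)$ and $(z,\bar w)$. For Problem~\ref{prob2} we
estimate $T(z^\alpha)$ by Sz\'asz' univariate lemma and use dominated
convergence.

Beyond elementary complex analysis we quote only two facts. \emph{Hurwitz'
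theorem}: a locally uniform limit of zero-free holomorphic functions on a
connected open subset of $\CC^n$ is zero-free or identically zero.
\emph{Dickson's lemma}: every subset of $\NN^n$ has finitely many minimal
elements in the product order. Ideas taken from earlier work are credited, and
proved, where they are used.

\section{Symbols and Stable Polynomials}\label{s-1}

Let $H=\{\zeta\in\CC:\Im\zeta>0\}$. An $H^n$-stable polynomial is called
\emph{stable}, and \emph{real stable} if in addition its coefficients are real.
We denote by $\St$ the class of polynomials, in any finite set of variables,
that are stable or zero. For real polynomials, $P\ll Q$ means that $Q+iP$ is
stable. We use multi-index notation, so that for instance
$(z+w)^\kappa=\prod_j(z_j+w_j)^{\kappa_j}$ and
$(1-zw)^\kappa=\prod_j(1-z_jw_j)^{\kappa_j}$. An operator on polynomials in $z$
treats all other variables as constants.

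\subsection{The Classification Theorems}

The four statements below are Theorems 1.1--1.4 of \cite{BB-I}. The first two
involve the \emph{algebraic symbol} of a linear operator
$T:\KK_\kappa[z]\to\KK[z]$,
\[
G_T(z,w)=T[(z+w)^\kappa]
=\sum_{\alpha\le\kappa}\binom{\kappa}{\alpha}T(z^\alpha)w^{\kappa-\alpha}.
\]

\begin{theorem}\label{t-1}
A linear operator $T:\CC_\kappa[z]\to\CC[z]$ preserves stability if and only if
\begin{itemize}
\item[(a)] its range lies in $\CC P$ for some stable polynomial $P$, or
\item[(b)] $G_T(z,w)$ is stable.
\end{itemize}
\end{theorem}

\begin{theorem}\label{t-2}
A linear operator $T:\RR_\kappa[z]\to\RR[z]$ preserves real stability if and
only if
\begin{itemize}
\item[(a)] its range lies in $\RR P+\RR Q$ for some real stable $P,Q$ with
$P\ll Q$, or
\item[(b)] $G_T(z,w)$ is stable, or
\item[(c)] $G_T(z,-w)$ is stable.
\end{itemize}
\end{theorem}

The \emph{transcendental symbol} of a linear operator $T:\KK[z]\to\KK[z]$ is
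the formal series
\[
\GG_T(z,w)=\sum_{\alpha\in\NN^n}T(z^\alpha)\frac{(-w)^\alpha}{\alpha!}.
\]
Let $\HHH_{2n}(\KK)$ be the \emph{Laguerre-P\'olya class}: the entire functions
on $\CC^{2n}$ with Taylor coefficients in $\KK$ that are locally uniform limits
of stable polynomials.

\begin{theorem}\label{t-3}
A linear operator $T:\CC[z]\to\CC[z]$ preserves stability if and only if
\begin{itemize}
\item[(a)] its range lies in $\CC P$ for some stable polynomial $P$, or
\item[(b)] $\GG_T(z,w)\in\HHH_{2n}(\CC)$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{t-4}
A linear operator $T:\RR[z]\to\RR[z]$ preserves real stability if and only if
\begin{itemize}
\item[(a)] its range lies in $\RR P+\RR Q$ for some real stable $P,Q$ with
$P\ll Q$, or
\item[(b)] $\GG_T(z,w)\in\HHH_{2n}(\RR)$, or
\item[(c)] $\GG_T(z,-w)\in\HHH_{2n}(\RR)$.
\end{itemize}
\end{theorem}

Other circular domains are treated in \S\ref{s-6}.

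\subsection{Two Classical Properties of Stable Polynomials}

The class $\St$ is closed under products. By Hurwitz' theorem it contains every
polynomial that is a locally uniform limit of its members. In particular it is
closed under setting a variable equal to $0$.

The first lemma is Laguerre's theorem on polar derivatives, see
\cite[Chap.~3]{RS}.

\begin{lemma}[Laguerre]\label{l-lag}
Let $F\in\St$ have degree at most $d$ in the variable $x$, where $d\ge1$, and
let $s$ be a new variable. Then
\[
D_xF:=F+\frac{s-x}{d}\,\partial_xF
\]
belongs to $\St$ and has degree at most $d-1$ in $x$. Moreover,
$\partial_xF\in\St$.
\end{lemma}

\begin{proof}
The terms in $x^d$ cancel. Assume $F\ne0$ and give all variables values in $H$.
The zeros of $F$ as a polynomial in $x$ lie in
$E=(\CC\setminus H)\cup\{\infty\}$. List them as $r_1,\ldots,r_d$, adding copies
of $\infty$ if there are fewer than $d$. Since $x\notin E$, the map
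$r\mapsto1/(x-r)$ takes $E$ onto a closed disk, which is convex. Hence
\[
\frac{\partial_xF}{d\,F}=\frac1d\sum_{k=1}^d\frac1{x-r_k}=\frac1{x-r}
\]
for some $r\in E$. Thus $D_xF/F$ equals $(s-r)/(x-r)$, or $1$ if $r=\infty$,
and is not zero. Finally, $(d/s)D_xF\to\partial_xF$ as $s\to\infty$ in $H$.
\end{proof}

The second is an inequality of Hermite-Biehler type, cf.\
\cite[Chap.~IX]{Le}, \cite[Lemma~1.8]{BB-I} and \cite{K}.

\begin{lemma}\label{l-mon}
Let $f\in\St\cap\CC[z]$, and let $x,y,y'\in\RR^n$ satisfy $|y_j|\le y_j'$ for
all $j$. Then $|f(x+iy)|\le|f(x+iy')|$.
\end{lemma}

\begin{proof}
We may assume that $f\neq0$ and, by continuity, that $|y_j|<y_j'$ for all $j$.
Then
\[
p(t)=f\Big(x+i\,\frac{y'+y}{2}+t\,\frac{y'-y}{2}\Big)
\]
is stable. Each of its zeros is at least as far from $i$ as from $-i$, so
$|p(-i)|\le|p(i)|$.
\end{proof}

\section{Bounded Degree: Sufficiency}\label{s-2}

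For the induction we separate the input variables from the output variables,
and we allow the input to depend on the latter. Let $x=(x_1,\ldots,x_n)$,
$w=(w_1,\ldots,w_n)$ and $u$ be disjoint finite lists of variables. Given a
linear map $L:\CC_\kappa[x]\to\CC[u]$, we put
$L[\sum c_\alpha x^\alpha]=\sum c_\alpha L[x^\alpha]$ whenever the $c_\alpha$
are polynomials that do not involve $x$.

\begin{proposition}\label{p-main}
If $L[(x+w)^\kappa]\in\St$, then $L[f]\in\St$ for every $f(x,u)\in\St$ with
$\deg_{x_j}f\le\kappa_j$ for all $j$.
\end{proposition}

\begin{proof}
We use induction on $|\kappa|$, for all lists $u$ at once. If $\kappa=0$, then
$L[f]=f\cdot L[1]$ is a product of members of $\St$. Otherwise we may assume
that $d=\kappa_1\ge1$. Put $\kappa'=(d-1,\kappa_2,\ldots,\kappa_n)$, take a new
variable $s$, and define
\[
L':\CC_{\kappa'}[x]\to\CC[u,s],\qquad L'[g]=L[(x_1+s)g].
\]
Since $D_{w_1}(x_1+w_1)^d=(x_1+s)(x_1+w_1)^{d-1}$, Lemma~\ref{l-lag} gives
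\[
L'[(x+w)^{\kappa'}]=D_{w_1}L[(x+w)^\kappa]\in\St .
\]
By the same lemma $D_{x_1}f$ lies in $\St$ and has degree at most $d-1$ in
$x_1$. The induction hypothesis therefore shows that $\St$ contains
\begin{equation}\label{e-key}
L'[D_{x_1}f]
=L\Big[x_1f-\frac{x_1^2}{d}\,\partial_{x_1}f\Big]+s\,L[f]
+\frac{s^2}{d}\,L[\partial_{x_1}f].
\end{equation}
Differentiating with respect to $s$ and setting $s=0$, we get $L[f]\in\St$.
\end{proof}

\begin{corollary}\label{c-main}
Let $T:\CC_\kappa[z]\to\CC[z]$ be linear with $G_T\in\St$, and let $v$ be a
list of further variables. Then $T[f]\in\St$ for every $f(z,v)\in\St$ with
$\deg_{z_j}f\le\kappa_j$ for all $j$.
\end{corollary}

\begin{proof}
Apply Proposition~\ref{p-main} to $f(x,v)$, with $u=(z,v)$ and
$L[x^\alpha]=T(z^\alpha)$.
\end{proof}

With $v$ empty this is the sufficiency of (b) in Theorem~\ref{t-1}. That of (a)
is trivial.

\begin{remark}
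For $d=1$, taking the middle coefficient in \eqref{e-key} is a half-plane form
of Asano's contraction \cite{A}, and does the work of the Lieb-Sokal lemma. For
general $d$ it corresponds to one application of the degree-lowering map in
\cite{L}.
\end{remark}

\section{Bounded Degree: Necessity for Complex Operators}\label{s-3}

We use the perturbation argument of \cite[\S3]{BB-I}. What changes is the bound
on the rank, which is obtained there from Wronskian inequalities.

\begin{lemma}\label{l-int}
Let $w\in H^n$, $c\in\CC\setminus\{0\}$ and $h\in\CC_\kappa[z]$. Then
$c(z+w)^\kappa+\epsilon h$ is stable for all small $\epsilon>0$.
\end{lemma}

\begin{proof}
The quotient $h/(z+w)^\kappa$ is a polynomial in the functions $1/(z_j+w_j)$,
and these are bounded on $H^n$.
\end{proof}

Necessity in Theorem~\ref{t-1} is the case $\Omega=H^n$ of the next lemma.

\begin{lemma}\label{l-nec}
Let $\Omega\subset\CC^n$ be non-empty, and let the linear operator
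$T:\CC_\kappa[z]\to\CC[z]$ send each stable polynomial to an $\Omega$-stable
polynomial or to zero. Then $G_T$ is $\Omega\times H^n$-stable, or the range of
$T$ lies in $\CC P$ for some $\Omega$-stable $P$.
\end{lemma}

\begin{proof}
Suppose that $G_T(\zeta,w)=0$ for some $\zeta\in\Omega$ and $w\in H^n$. Then $T$
annihilates the stable polynomial $(z+w)^\kappa$. By Lemma~\ref{l-int}, each
$T(h)=\epsilon^{-1}T[(z+w)^\kappa+\epsilon h]$ is $\Omega$-stable or zero.
Evaluation at $\zeta$ is thus injective on the range, which consequently has
dimension at most one. Let $P$ span the range, or take $P=1$ if $T=0$.
\end{proof}

\section{Bounded Degree: Real Operators}\label{s-4}

For $h\in\CC[z]$ let $h^*$ be the polynomial with the conjugate coefficients,
and put $\Re h=(h+h^*)/2$. The two lemmas below are known, see
\cite[Theorem~1.9 and Lemma~3.2]{BB-I}.

\begin{lemma}\label{l-re}
If $h$ is stable, then $\Re h\in\St$.
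\end{lemma}

\begin{proof}
On $H^n$ we have $|h^*(z)|=|h(\bar z)|\le|h(z)|$ by Lemma~\ref{l-mon}. Hence
$h+\rho h^*$ is stable for $0<\rho<1$. Let $\rho\to1$.
\end{proof}

\begin{lemma}\label{l-pen}
A real subspace $V\subset\RR[z]$ is contained in $\St$ if and only if
$V\subset\RR P+\RR Q$ for some real stable $P,Q$ with $P\ll Q$.
\end{lemma}

\begin{proof}
If $P\ll Q$, then $aP+bQ=\Re[(b-ia)(Q+iP)]\in\St$ for all $a,b\in\RR$ by
Lemma~\ref{l-re}. Conversely, let $V\subset\St$. Evaluation at
$\ii=(i,\ldots,i)$ is an injective $\RR$-linear map $V\to\CC$. If
$\dim V\le1$, take $P=Q$ real stable with $V\subset\RR P$. Otherwise there are
$P,Q\in V$ with $P(\ii)=1$ and $Q(\ii)=i$. The polynomials $P$ and $Q-aP$,
$a\in\RR$, are stable, so $Q/P$ takes no real value on the connected set $H^n$.
Hence it maps $H^n$ into $H$, and $Q+iP$ is stable.
\end{proof}

Real operators will be extended $\CC$-linearly. The reflection $Rf(z)=f(-z)$
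permutes the real stable polynomials, since $f(-z)=\overline{f(-\bar z)}$ for
real $f$. So $T$ preserves real stability if and only if $TR$ does, and
\begin{equation}\label{e-refl}
G_{TR}(z,w)=(-1)^{|\kappa|}G_T(z,-w),\qquad \GG_{TR}(z,w)=\GG_T(z,-w).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{t-2}]
By Lemma~\ref{l-pen}, condition (a) says that the range of $T$ lies in $\St$.
Sufficiency now follows from Corollary~\ref{c-main} and \eqref{e-refl}.

Suppose that $T$ preserves real stability and that $T(h)\notin\St$ for some
$h\in\RR_\kappa[z]$. Let $w\in H^n$, $c\in\CC\setminus\{0\}$ and
$q=\Re[c(z+w)^\kappa]$. By Lemmas~\ref{l-int} and~\ref{l-re}, both $q$ and
$q+\epsilon h$ lie in $\St$ for small $\epsilon>0$. Hence so do $T(q)$ and
$T(q)+\epsilon T(h)$, and the latter forces $T(q)\ne0$. Therefore
\[
2T(q)(z)=c\,G_T(z,w)+\bar c\,G_T(z,\bar w)\ne0
\qquad(z,w\in H^n,\ c\ne0).
\]
As $\bar c/c$ runs through the unit circle, this means that the continuous
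function $|G_T(z,w)|-|G_T(z,\bar w)|$ has no zero on $H^{2n}$. If it is
positive throughout, then (b) holds. If it is negative throughout, then (c)
holds, because $w\mapsto-\bar w$ is a bijection of $H^n$.
\end{proof}

\section{Unbounded Degree: Transcendental Symbols}\label{s-5}

For $m\ge1$ put $\mm=(m,\ldots,m)$. As in \cite{PS,BB-I}, the two kinds of
symbols are linked by the Jensen polynomials
\begin{equation}\label{e-jen}
T\Big[\Big(1-\frac{zw}{m}\Big)^{\mm}\Big]
=\sum_{\alpha\le\mm}J_m(\alpha)\,T(z^\alpha)\frac{(-w)^\alpha}{\alpha!},
\qquad
J_m(\alpha)=\prod_{j=1}^n\prod_{l=0}^{\alpha_j-1}\Big(1-\frac lm\Big).
\end{equation}
We have $0<J_m(\alpha)\le1$ if $\alpha\le\mm$, and $J_m(\alpha)=0$ otherwise.
For fixed $\alpha$, $J_m(\alpha)\to1$ as $m\to\infty$.

\subsection{Convergence of the Symbol}

The following lemma combines an inequality of Sz\'asz \cite{Sz} with that of
the arithmetic and geometric means, as is done in
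\cite[Lemmas 5.3--5.4]{BB-I}.

\begin{lemma}[Sz\'asz]\label{l-sz}
Let $k\ge1$, and let $p(t)=1+p_1t+p_2t^2+\cdots$ be a stable polynomial of
degree at most $k$. Then
\[
|p_k|\le\Big(\frac{|p_1|^2+2|p_2|}{k}\Big)^{k/2}.
\]
\end{lemma}

\begin{proof}
Write $p(t)=\prod_{j=1}^k(1+\xi_jt)$, where $\Im\xi_j\le0$. Then
\[
k|p_k|^{2/k}\le\sum_j|\xi_j|^2
\le\sum_j|\xi_j|^2+4\sum_{j<l}\Im\xi_j\,\Im\xi_l=|p_1|^2-2\Re p_2.\qedhere
\]
\end{proof}

We apply it with $z$ frozen at a point of $H^n$, where no stable polynomial
vanishes. This is what makes multivariate Sz\'asz inequalities unnecessary.
Let $T_m$ denote the restriction of $T$ to $\KK_{\mm}[z]$.

\begin{proposition}\label{p-conv}
Let $T:\CC[z]\to\CC[z]$ be linear. If $G_{T_m}$ is stable for infinitely many
$m$, then $\GG_T\in\HHH_{2n}(\CC)$.
\end{proposition}

\begin{proof}
By Corollary~\ref{c-main}, $T[f]\in\St$ for all $f(z,v)\in\St$. Since a product
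of two points of $H$ is never a positive number, the polynomials \eqref{e-jen}
lie in $\St$. So do the polynomials $P_\alpha=T(z^\alpha)$ and
\begin{equation}\label{e-test}
T\Big[z^\gamma\prod_{j=1}^n(1-tz_j)^{\beta_j}\Big]
=\sum_{\delta\le\beta}\binom{\beta}{\delta}P_{\gamma+\delta}(z)(-t)^{|\delta|},
\qquad\beta,\gamma\in\NN^n.
\end{equation}

Fix $r>0$ and consider the compact set $K=([-r,r]+ir)^n\subset H^n$. Suppose
that $P_\gamma\ne0$. Then $P_\gamma$ has no zero on $K$, so there is
$M=M(\gamma,r)\ge1$ with $|P_{\gamma+\delta}|\le M|P_\gamma|$ on $K$ for
$|\delta|\le2$. Let $z\in K$ and $|\beta|=k\ge1$. Dividing \eqref{e-test} by
$P_\gamma(z)$ gives a stable polynomial $p(t)$ as in Lemma~\ref{l-sz}. Since
$\sum_{|\delta|=j}\binom\beta\delta=\binom kj$, it has $|p_1|\le Mk$ and
$2|p_2|\le Mk^2$. Hence
\[
|P_{\gamma+\beta}(z)|\le(2M^2k)^{k/2}\,|P_\gamma(z)|.
\]
By Dickson's lemma the set $\{\gamma:P_\gamma\ne0\}$ has finitely many minimal
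elements. Using the last inequality for these, we find a constant $A$ such that
(with $0^0=1$)
\begin{equation}\label{e-growth}
|P_\alpha(z)|\le A^{|\alpha|+1}|\alpha|^{|\alpha|/2},\qquad\alpha\in\NN^n,
\end{equation}
for all $z\in K$. By Lemma~\ref{l-mon} the same bound holds whenever all
$|z_j|\le r$.

On the polydisk $|z_j|,|w_j|\le r$ the series $\GG_T$ is thus dominated term by
term by a series of constants with sum
\[
\sum_{k\ge0}A^{k+1}k^{k/2}\frac{(nr)^k}{k!},
\]
which is finite because $k!\ge(k/e)^k$. So $\GG_T$ is entire, and by dominated
convergence it is the locally uniform limit of the polynomials \eqref{e-jen}.
As $T\ne0$, these are non-zero, hence stable, for large $m$.
\end{proof}

\subsection{Proofs of Theorems \ref{t-3} and \ref{t-4}}

\begin{proof}[Proof of Theorem~\ref{t-3}]
Let $T$ preserve stability. Its range is spanned by the polynomials
$T(z^\alpha)\in\St$, so (a) holds if the rank is at most one. Otherwise $T_m$
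has rank at least two for large $m$. Then $G_{T_m}$ is stable by
Theorem~\ref{t-1}, and Proposition~\ref{p-conv} gives (b).

Clearly (a) is sufficient. Assume (b), and let $f=\sum a_\alpha z^\alpha$ be
stable. Consider first any stable polynomial
$F=\sum Q_\alpha(z)(-w)^\alpha/\alpha!$. For $m$ larger than the degrees of $f$
and $F$, define $S:\CC_\mm[z]\to\CC[z]$ by $S(z^\alpha)=Q_\alpha/J_m(\alpha)$.
By \eqref{e-jen} we have $S[(1-zw/m)^\mm]=F$, so that
\[
G_S(z,w)=w^{\mm}F(z,-m/w_1,\ldots,-m/w_n)
\]
is stable. By Corollary~\ref{c-main},
$\sum a_\alpha Q_\alpha/J_m(\alpha)\in\St$, and letting $m\to\infty$ gives
$\sum a_\alpha Q_\alpha\in\St$. Now let $F$ run through a sequence that
converges locally uniformly to $\GG_T$. By Cauchy's formula each $Q_\alpha$
converges locally uniformly to $T(z^\alpha)$. Hence $T(f)\in\St$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-4}]
Sufficiency follows from Lemma~\ref{l-pen}, Theorem~\ref{t-3} and
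\eqref{e-refl}. Suppose that $T$ preserves real stability and that (a) fails.
By Lemma~\ref{l-pen} there is a real $h$ with $T(h)\notin\St$. So for all large
$m$ the operator $T_m$ satisfies (b) or (c) of Theorem~\ref{t-2}. One of the
two occurs infinitely often, and Proposition~\ref{p-conv} applies to $T$ or to
$TR$. By \eqref{e-refl} this yields (b) or (c).
\end{proof}

\section{Products of Circular Domains}\label{s-6}

As in \cite[\S6]{BB-I}, other domains are reached by a change of variables. Let
$\phi_j(\zeta)=(a_j\zeta+b_j)/(c_j\zeta+d_j)$ be M\"obius transformations, and
put $C_j=\CC\cap\phi_j^{-1}(H)$ and $C=C_1\times\cdots\times C_n$. Let $I$ be
the set of indices $j$ for which $C_j$ is the exterior of a disk, that is, for
which $\eta_j=\phi_j(\infty)$ lies in $H$. Denote by $\NV_\kappa(C)$ the set of
$C$-stable $f\in\CC_\kappa[z]$ with $\deg_{z_j}f=\kappa_j$ for all $j\in I$. The
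formula
\[
\Phi_\kappa g=g\big(\phi_1(z_1),\ldots,\phi_n(z_n)\big)
\prod_{j=1}^n(c_jz_j+d_j)^{\kappa_j}
\]
defines a linear automorphism of $\CC_\kappa[z]$. The next lemma is a form of
\cite[Lemma~6.2]{BB-I}.

\begin{lemma}\label{l-mob}
A polynomial $g\in\CC_\kappa[z]$ is stable if and only if
$\Phi_\kappa g\in\NV_\kappa(C)$.
\end{lemma}

\begin{proof}
The polynomial $\Phi_\kappa g$ is $C$-stable exactly when $g$ has no zero in
$\prod_j(H\setminus\{\eta_j\})$. For $j\in I$, its coefficient of
$z_j^{\kappa_j}$ is non-zero exactly when $g|_{z_j=\eta_j}\not\equiv0$. A stable
$g$ has these properties. Conversely, given these properties, the punctures can
be filled one at a time. Indeed, on the product of the other factors
$g|_{z_j=\eta_j}$ is a non-zero limit of zero-free functions, and so is
zero-free by Hurwitz' theorem.
\end{proof}

\begin{theorem}\label{t-circ}
A linear operator $T:\CC_\kappa[z]\to\CC[z]$ sends each member of
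$\NV_\kappa(C)$ to a $C$-stable polynomial or to zero if and only if
\begin{itemize}
\item[(a)] its range lies in $\CC P$ for some $C$-stable polynomial $P$, or
\item[(b)] the polynomial
\[
G_T^C=T\Big[\prod_{j=1}^n\big((a_jz_j+b_j)(c_jw_j+d_j)
+(a_jw_j+b_j)(c_jz_j+d_j)\big)^{\kappa_j}\Big]
\]
is $C\times C$-stable and has degree $\kappa_j$ in $w_j$ for all $j\in I$.
\end{itemize}
\end{theorem}

\begin{proof}
Note that $G_T^C$ arises from $G_{T\Phi_\kappa}$ by applying $\Phi_\kappa$ in
the variables $w$. If $T$ has the stated property, then Lemma~\ref{l-nec}
applies to $T\Phi_\kappa$ with $\Omega=C$. So either (a) holds, or
$G_{T\Phi_\kappa}(z,\cdot)$ is stable for each $z\in C$. In the second case
$G_T^C(z,\cdot)\in\NV_\kappa(C)$ for each $z\in C$ by Lemma~\ref{l-mob}, which
gives (b).

Clearly (a) is sufficient. Assume (b) and put $\gamma_j=\deg_{z_j}G_T^C$. The
coefficients of $G_T^C$ with respect to $w$ span the range of $T$, so this range
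lies in $\CC_\gamma[z]$. For $S=\Phi_\gamma^{-1}T\Phi_\kappa$, the polynomial
$G_T^C$ arises from $G_S$ by applying $\Phi_\gamma$ in $z$ and $\Phi_\kappa$ in
$w$. By Lemma~\ref{l-mob} in $2n$ variables, $G_S$ is stable. Hence $S$
preserves stability, and $T$ maps $\NV_\kappa(C)$ into
$\NV_\gamma(C)\cup\{0\}$.
\end{proof}

Every $C$-stable polynomial lies in some $\NV_\kappa(C)$. Applied to all the
restrictions of an operator on $\CC[z]$, Theorem~\ref{t-circ} therefore also
answers Problem~\ref{prob2} for $\Omega=C$.

\begin{remark}
This is \cite[Theorem~6.3]{BB-I}, except that the degree condition in (b) is
not written out there. It is vacuous for disks and half-planes, but it cannot
be omitted in general. Take $n=1$, $\kappa=2$ and
$\phi(\zeta)=i(\zeta+1)/(\zeta-1)$, so that $C=\{|\zeta|>1\}$. Let $T(1)=1$,
$T(z)=z/2$ and $T(z^2)=0$. Then $G_T^C=-4(1-zw)$ is $C\times C$-stable and
$z^2+z+1\in\NV_2(C)$, yet $T(z^2+z+1)$ vanishes at $-2\in C$.
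\end{remark}

\section{Concluding Remarks}

The proofs of Theorems~\ref{t-1}--\ref{t-4} do not use that the source and the
target of $T$ have the same number of variables. We have not discussed the
supplements on Lee-Yang polynomials and strict stability in
\cite[\S\S6.2, 7]{BB-I}. Nor do we recover the results of \cite{L} on closed
regions and intervals, which go beyond the classification proved here.

\end{document}
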